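# Information complexity of the multiparty AND function: optimality and limits of the buzzers protocol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus, Hatami, Li and You proved that the buzzers protocol has optimal internal and external information cost for the $k$-party AND function when the input distribution is supported on $\{\vec0,\vec1,e_1,\dots,e_k\}$. We prove optimality for every distribution obtained from a symmetric one by reweighting the players, and in particular for product distributions. We also determine the external information complexity for every three-party distribution, and for every Rayleigh distribution with any number of parties.

Finally, we show that buzzers with arbitrary schedules are optimal for all distributions exactly when $k\le2$ in the internal case, and exactly when $k\le3$ in the external case.

## 1 Introduction

Information complexity asks how much players must disclose about their inputs in order to compute a function. Few exact values are known, and they can have strong consequences. Braverman, Garg, Pankratov and Weinstein [BGPW13a], building on Ma and Ishwar [MI13], computed the information complexity of the two-bit AND function. From it they deduced that set disjointness requires about $0.4827n$ bits of communication as the error tends to zero. Their optimal protocol runs in continuous time. A player holding a zero buzzes at a random moment, and the first buzz ends the protocol.

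Filmus, Hatami, Li and You [FHLY] repaired a gap in that argument and extended it to $k$ players with a shared blackboard. They proved that a multiparty buzzers protocol is optimal under the assumption

$$\operatorname{supp}\mu\subseteq\{\vec0,\vec1,e_1,\dots,e_k\}.\tag{1}$$

This allows only $k+2$ of the $2^k$ inputs. It already excludes three independent fair bits, for which Ma and Ishwar [MI10] had approximated the external information complexity numerically.

To our knowledge, [FHLY] is the strongest earlier exact result for $k\ge3$. Other multiparty work concerns orders of growth [BO15, KJ26], and the recent exact results of Wunderlich [Wun26] concern two players.

### 1.1 Our contributions

**Removing the support assumption.** Theorem 1 proves internal and external optimality whenever $\mu(x)$ is a symmetric function of $x$ times a product of positive weights. With their limits, these distributions include all those satisfying (1), all product distributions and all symmetric distributions. Corollary 1 gives explicit values, identifies the worst-case information complexity for every $k$, and solves the example of [MI10]. The proof is short and, unlike that of [FHLY], needs no computer algebra.

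**All three-party distributions.** Theorem 2 gives a formula for the external information complexity under every distribution on three bits. The formula also holds for all $k$ under a standard negative correlation condition.

**The limits of buzzers.** Theorem 3 shows that Theorem 2 cannot be extended to all four-party distributions, nor to internal cost. In both cases a single noisy bit, sent at the start, allows the players to beat every schedule of buzzers.

Our lower bounds use the local concavity method of [MI10, MI13, BGPW13a], in the concealed information form used in [FHLY]. The schedule in Theorem 2 is a continuous relative of the greedy algorithm for minimum entropy set cover [CFJ08]. We analyze it by differentiating an $\ell_1$-regularization path, as in [EHJT04], where Lemma 4(a) corresponds to the positive cone condition.

## 2 Preliminaries

### 2.1 Notation

Throughout, $k\ge2$ and logarithms are natural. Put $\phi(u)=-u\ln u$ and $H(u)=\phi(u)+\phi(1-u)$.

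We identify $x\in\{0,1\}^k$ with its **set of zeros** $S=\{i:x_i=0\}$. Thus AND equals $1$ only on $S=\emptyset$. A *measure* is a nonnegative vector $\nu=(\nu_S)_{S\subseteq[k]}$. Its total mass is $|\nu|$, and its restriction to $\{x_j=b\}$ is $\nu^{j,b}$. We write $\delta_S$ for a unit point mass, and

$$z^S=\prod_{i\in S}z_i,\qquad t(S)=\sum_{i\in S}t_i,\qquad \nu[z]_S=\nu_Sz^S.$$

When all $z_i>0$, we call $\nu[z]$ a *tilt* of $\nu$.

### 2.2 Information complexity

Player $i$ holds $x_i$, and the players write bits on a shared blackboard, using private and public randomness. A protocol for AND must terminate with probability one, and its transcript $\Pi$ must determine the correct value on every input, including inputs outside the support of $\mu$. Its internal and external costs are

$$\mathrm{IC}_\mu(\pi)=\sum_j I(X;\Pi\mid X_j),\qquad \mathrm{IC}^{\rm ext}_\mu(\pi)=I(X;\Pi).$$

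Their infima over protocols are denoted $\mathrm{IC}_\mu(\mathrm{AND})$ and $\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})$. Both costs are continuous in $\mu$, uniformly over protocols; see [BGPW13b, Lemma 4.4] and [FHLY, Sections 2.4–2.5].

Define

$$G^{\rm ext}(\nu)=\sum_S\phi(\nu_S)-\phi(|\nu|),\qquad G^{\rm int}(\nu)=\sum_{j,b}G^{\rm ext}(\nu^{j,b}).$$

For a distribution these are $H(X)$ and $\sum_jH(X\mid X_j)$. We write $G$ for either one. It is continuous, nonnegative, concave, homogeneous of degree one, symmetric in the players, and zero on point masses.

The *concealed information* of $\pi$ is

$$\mathrm{CI}_\nu(\pi)=\sum_{\text{leaves }\ell}G\big((\nu_S\Pr[\ell\mid S])_S\big),$$

averaged over the public randomness. The corresponding cost equals $G(\nu)-\mathrm{CI}_\nu(\pi)$. We use this identity to define costs for unnormalized measures as well.

## 3 A local characterization of the optimal cost

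For a measure $\nu$, let

$$h_i^\nu(z)=G\big((\nu_S\,z^{S\setminus\{i\}}\,1_{i\in S})_S\big).$$

This function does not depend on $z_i$. It is concave in each other coordinate, because the argument of $G$ is affine in that coordinate.

**Lemma 1.** *Suppose that $V\colon[0,\infty)^k\to\mathbb R$ satisfies*

1. *$V(0)=0$;*
2. *$V$ is concave in each coordinate separately;*
3. *$\lim_{z_i\to\infty}V(z)/z_i\ge h_i^\nu(z)$ for all $i$ and $z$.*

*Then $\mathrm{CI}_{\nu[w]}(\pi)\le V(w)$ for every $w\in[0,\infty)^k$ and every protocol $\pi$ for AND.*

*Proof.* Conditions 2 and 3 give

$$V(z+se_i)\ge V(z)+s\,h_i^\nu(z)\qquad(s\ge0).\tag{2}$$

In particular, $V\ge0$.

Fix the public randomness. The probability of reaching a given node on input $S$ has the form $\prod_{j\in S}\alpha_j\prod_{j\notin S}b_j$. Put $a_j=w_j\alpha_j$, and put $z_j=a_j/b_j$ when $b_j>0$. Stop the protocol as soon as some $b_i$ vanishes. This can only increase the concealed information. Assign to each node the value

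$$W=\begin{cases}V(z)\prod_jb_j&\text{if all }b_j>0,\\ a_i\,h_i^\nu(z)\prod_{j\ne i}b_j&\text{if }b_i=0.\end{cases}$$

A bit sent by player $i$ splits $(a_i,b_i)$ into two nonnegative summands and leaves the other pairs unchanged. The values of the two children sum to at most the value of the parent. This follows from concavity if both children have $b_i>0$, and from (2) otherwise.

At a leaf with $b_i=0$, the value $W$ is exactly the leaf's contribution to the concealed information. A leaf with all $b_j>0$ is reached by the input $\emptyset$. By correctness it is reached by no input $\{j\}$. Hence all $\alpha_j=0$, and both its contribution and its value are zero.

The root has value $V(w)$ and all values are nonnegative. So the leaves of depth at most $n$ contribute at most $V(w)$. Let $n\to\infty$. ∎

## 4 The multiparty AND function and the buzzers protocols

A *schedule* is a continuous path $y$ from $\vec1$ to $\vec0$ in $[0,1]^k$ whose coordinates are nonincreasing in time.

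> **The buzzers protocol $\pi_y$.**
> - Each player $i$ with $x_i=0$ privately draws $R_i$ uniformly from $(0,1)$, and buzzes when $y_i$ first reaches $R_i$.
> - At the first buzz the protocol stops with output $0$. The transcript consists of the time and the player.
> - If nobody buzzes, the output is $1$.

Schedules allow arbitrary starting times, speeds and pauses. They also cover the protocols in which players announce their bits in a fixed order until a zero appears. Let $\mathrm{BZ}_\mu$ and $\mathrm{BZ}^{\rm ext}_\mu$ be the infima of the two costs of $\pi_y$ over all schedules.

For a measure $\nu$ we use the notation

$$p=|\nu|-\nu_\emptyset,\qquad q_i(y)=\sum_{S\ni i}\nu_Sy^S,\qquad dt_i=|dy_i|/y_i\quad\text{on }\{y_i>0\}.$$

**Lemma 2.** *For every schedule,*

$$\mathrm{CI}_\nu(\pi_y)=\sum_i\int h_i^\nu(y)\,|dy_i|,\tag{3}$$

$$\mathrm{CI}^{\rm ext}_\nu(\pi_y)=\sum_{S\ne\emptyset}\phi(\nu_S)+p-\sum_i\int\phi(q_i(y))\,dt_i.\tag{4}$$

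*Moreover, the costs of $\pi_y$ are limits of the costs of finite protocols for AND.*

*Proof.* Ties have probability zero. On input $S$, the probability that $i$ buzzes first, as a measure in time, is $1_{i\in S}\,y^{S\setminus\{i\}}|dy_i|$. Homogeneity of $G$ gives (3).

Partition time into finitely many intervals. For each interval, let the players say in turn whether their buzz falls in it, stopping at the first yes. This is a finite protocol for AND. Its concealed information is a Riemann–Stieltjes sum for (3), and converges to (3) as the mesh tends to zero.

In the external case,

$$h_i^\nu(y)|dy_i|=\Big(\sum_{S\ni i}\phi(\nu_Sy^S)-\phi(q_i(y))\Big)dt_i.$$

For fixed $S\ne\emptyset$, the function $v=y^S$ satisfies $\sum_{i\in S}dt_i=|dv|/v$ while $v>0$. So $S$ contributes $\int_0^1\phi(\nu_Sv)\,dv/v=\phi(\nu_S)+\nu_S$, which gives (4). ∎

It follows that $\mathrm{IC}_\mu(\mathrm{AND})\le\mathrm{BZ}_\mu$, that the same holds for external cost, and that all four quantities are continuous in $\mu$.

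**Theorem 1 (Main Theorem 1).** *Let $\mu_S=c_{|S|}w^S$, where $c_0,\dots,c_k\ge0$ and $w_1,\dots,w_k>0$. Consider the schedule*

$$y_i=\min\{1,s/w_i\},\qquad s\text{ decreasing from }\max_jw_j\text{ to }0.$$

*Then $\pi_y$ has optimal internal and external information cost.*

Suppose that $\mu$ satisfies (1) and all $\mu(e_i)>0$. Then we may take $w_i=1/\mu(e_i)$, and the substitution $s=e^{-t}\max_jw_j$ turns $\pi_y$ into the protocol of [FHLY]. For a product distribution take $w_i=\Pr[X_i=0]/\Pr[X_i=1]$. The values in the degenerate cases follow by continuity.

**Corollary 1.** *Let $\mu$ be symmetric, with $p_m=\Pr[|S|=m]$. Put*

$$E=\phi(p_0)-1+p_0,\qquad q(s)=\sum_m\frac mk\,p_ms^m,\qquad r(s)=\sum_m\frac{m(m-1)}{k(k-1)}\,p_ms^m.$$

*Then*

$$\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})=E+k\int_0^1\phi(q)\,\frac{ds}s,\tag{5}$$

$$\mathrm{IC}_\mu(\mathrm{AND})=k\Big(E-H(q(1))+\int_0^1\big[\phi(q)+(k-1)(\phi(r)+\phi(q-r))\big]\frac{ds}s\Big).\tag{6}$$

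*The maximum of $\mathrm{IC}_\mu(\mathrm{AND})$ over all distributions is the maximum of the concave function (6) of $(p_0,\dots,p_k)$. The same holds under the constraint $\mu(\vec1)=0$.*

*For independent bits with $\Pr[X_i=1]=\beta\in(0,1)$,*

$$\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})=-\beta^k\ln\beta-(1-\beta^k)\ln(1-\beta)+\sum_{m=1}^{k-1}\frac{\beta^{k-m}-\beta^k}{m}.\tag{7}$$

For independent sources of full support, the infimum of the external cost over finite protocols equals the infinite-message minimum sum-rate of a collocated network [MIG09, Corollary 1; MI10, Fact 1]. Thus Theorem 1 determines that rate for AND with any number of sources. For three fair bits it is $1+5/(16\ln2)\approx1.451$ bits.

A distribution is *Rayleigh* [Wag08] if $\operatorname{Cov}(X_i,X_j)\le0$ for all $i\ne j$ under each of its normalized tilts. Examples include determinantal measures and weighted spanning tree measures [BBL09]. For $\lambda>0$, define

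$$\Phi_\lambda(\nu)=\min_{t\in[0,\infty)^k}\Big(\sum_{S\ne\emptyset}\nu_Se^{-t(S)}+\lambda\sum_it_i\Big).\tag{8}$$

This is a convex minimization problem. When $\nu$ has full support its minimizer is unique, and we denote it by $t^\lambda$.

**Theorem 2 (Main Theorem 2).** *Suppose that $k\le3$ and $\mu$ is arbitrary, or that $k$ is arbitrary and $\mu$ is Rayleigh. Then*

$$\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})=\mathrm{BZ}^{\rm ext}_\mu=\phi(\mu_\emptyset)-2(1-\mu_\emptyset)+\int_0^1\Phi_\lambda(\mu)\,\frac{d\lambda}\lambda.$$

*If $\mu$ has full support, then $y_i=e^{-t_i^\lambda}$, with $\lambda$ decreasing from $1$ to $0$, is an optimal schedule.*

In this schedule, the only active players are those currently most likely to hold a zero.

**Theorem 3 (Main Theorem 3).**

*(a) For every $k\ge3$ there is a distribution with $\mathrm{IC}_\mu(\mathrm{AND})<\mathrm{BZ}_\mu$.*

*(b) For every $k\ge4$ there is a distribution with $\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})<\mathrm{BZ}^{\rm ext}_\mu$.*

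By continuity, the distributions in Theorem 3 can be taken to have full support. Every two-party distribution is a limit of distributions covered by Theorem 1. The three theorems therefore give the thresholds stated in the abstract.

## 5 Proof of Theorem 1

We treat both costs at once. Let $\nu_S=c_{|S|}$, so that $\mu=\nu[w]$. By symmetry, $h_i^\nu(z)=h(z_{-i})$ for a single symmetric function $h$ of $k-1$ variables.

This function is continuous and separately concave. It is also smooth on the open positive orthant, since it is a linear combination of terms $\phi(P(z))$ in which $P$ is a polynomial with nonnegative coefficients.

Write $z\wedge s$ for the vector with coordinates $\min\{z_j,s\}$, and define the continuous function

$$V(z)=\sum_{i=1}^k\int_0^{z_i}h\big((z\wedge s)_{-i}\big)\,ds.\tag{9}$$

We have $h_i^\mu(y)=w_ih_i^\nu(w_1y_1,\dots,w_ky_k)$. Along the schedule, $w_jy_j=w_j\wedge s$ and $w_i|dy_i|=1_{s<w_i}|ds|$. So (3) gives $\mathrm{CI}_\mu(\pi_y)=V(w)$. It remains to check the conditions of Lemma 1.

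Clearly $V(0)=0$. When $z_i\ge\max_{j\ne i}z_j$, the function $V$ is affine in $z_i$ with slope $h(z_{-i})$. This is Condition 3.

For Condition 2, symmetry and continuity allow us to fix $z_2,\dots,z_k>0$ and vary $u=z_1>0$. Put

$$m(s)=(z_2\wedge s,\dots,z_k\wedge s),\qquad g_i(u,s)=h\big(u,m(s)_{-i}\big)\quad(2\le i\le k).$$

Then

$$V=\int_0^uh(m(s))\,ds+\sum_{i\ge2}\int_0^{z_i}g_i(u\wedge s,s)\,ds,$$

and

$$\frac{\partial V}{\partial u}=h(m(u))+\sum_{i\ge2:\,z_i>u}\int_u^{z_i}\partial_1g_i(u,s)\,ds.$$

This derivative is continuous in $u$. Let $\partial_{(i)}h$ denote the derivative of $h$ in the coordinate of $m$ indexed by $i$. For $u\notin\{z_2,\dots,z_k\}$,

$$\frac{\partial^2V}{\partial u^2}=\sum_{i\ge2:\,z_i>u}\Big(\partial_{(i)}h(m(u))-\partial_1g_i(u,u)+\int_u^{z_i}\partial_1^2g_i(u,s)\,ds\Big).$$

If $z_i>u$, then $(u,m(u)_{-i})$ is a permutation of $m(u)$ that moves the coordinate indexed by $i$ to the first position. By symmetry of $h$, the first two terms cancel. The integral is nonpositive because $h$ is separately concave. Hence $V$ is concave in $u$, and Lemma 1 proves the theorem. ∎

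*Proof of Corollary 1.* Take $y_i=s$ for all $i$. By (4), the external cost on any measure $\nu$ is

$$\phi(\nu_\emptyset)-\phi(|\nu|)-p+\sum_i\int_0^1\phi(q_i)\,\frac{ds}s.$$

Taking $\nu=\mu$ gives (5).

The internal cost is the sum of this expression over the measures $\mu^{j,b}$. For $\mu^{j,0}$ we have $q_j=q$ and $q_i=r$ for $i\ne j$. For $\mu^{j,1}$ we have $q_j=0$ and $q_i=q-r$ for $i\ne j$. This gives (6).

For a fixed protocol, $I(X;\Pi\mid X_j)$ is concave in $\mu$. Hence $\mathrm{IC}_\mu(\mathrm{AND})$ is concave, and averaging $\mu$ over permutations of the players cannot decrease it. This proves the statements about maxima.

For independent bits, put $v=\beta+(1-\beta)s$, so that $q=(v-\beta)v^{k-1}$. The second term of (5) becomes

$$-\int_\beta^1\big(\ln(v-\beta)+(k-1)\ln v\big)\,d(v^k).$$

Integrating by parts, this equals

$$-(1-\beta^k)\ln(1-\beta)+\sum_{m=1}^k\frac{\beta^{k-m}-\beta^k}m+(k-1)\beta^k\ln\beta+\frac{k-1}k(1-\beta^k).$$

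Adding $E=-k\beta^k\ln\beta-(1-\beta^k)$ gives (7). ∎

## 6 Proof of Theorem 2

### 6.1 A bound for all schedules

Our candidate for the optimal external concealed information is

$$U(\nu)=\sum_{S\ne\emptyset}\phi(\nu_S)+2p-\int_0^\infty\big(\Phi_\lambda(\nu)-p\,1_{\lambda>1}\big)\frac{d\lambda}\lambda.\tag{10}$$

The optimality conditions for (8) are

$$q_i(e^{-t})\le\lambda\ \text{ for all }i,\quad\text{with equality if }t_i>0.\tag{11}$$

In particular, $\Phi_\lambda=p$ for $\lambda\ge p$. So $G^{\rm ext}(\mu)-U(\mu)$ is the expression in Theorem 2.

**Lemma 3.**

*(a) $U$ is continuous and homogeneous of degree one.*

*(b) If $\nu$ is supported on the sets containing a fixed $i$, then $U(\nu)=G^{\rm ext}(\nu)$.*

*(c) For every measure and schedule, $\mathrm{CI}^{\rm ext}_\nu(\pi_y)\le U(\nu)$.*

*(d) If $\nu$ has full support and $t^\lambda$ is continuous and nonincreasing in $\lambda$, then $y=e^{-t^\lambda}$ is a schedule attaining equality in (c).*

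*Proof.* (a) For $\lambda\le1$, taking all $t_i=\ln(1/\lambda)$ gives $0\le\Phi_\lambda\le\lambda(p+k\ln(1/\lambda))$. Continuity follows by dominated convergence.

Since $\Phi_{c\lambda}(c\nu)=c\,\Phi_\lambda(\nu)$, replacing $\nu$ by $c\nu$ multiplies the integral in (10) by $c$ and adds $-cp\ln c$ to it. The same happens to $\sum_{S\ne\emptyset}\phi(\nu_S)$, so the extra terms cancel.

(b) It is optimal in (8) to use only $t_i$. Hence $\Phi_\lambda=\lambda(1+\ln(p/\lambda))$ for $\lambda\le p$, and the integral in (10) equals $2p+\phi(p)$.

(c) We have $\sum_i\int q_i\,dt_i=p$, and for every $r\ge0$,

$$r+\phi(r)=\int_0^\infty\big(\min\{r,\lambda\}-r\,1_{\lambda>1}\big)\frac{d\lambda}\lambda.$$

By Fubini's theorem, (4) is therefore the right side of (10) with $\Phi_\lambda$ replaced by

$$\Psi_\lambda=\sum_i\int\min\{q_i(y),\lambda\}\,dt_i.$$

It suffices to show that $\Psi_\lambda\ge\Phi_\lambda$. The function $q_i$ is nonincreasing along the schedule. Let $s_i$ be the first time at which $q_i\le\lambda$, and put $\tau_i=-\ln y_i(s_i)<\infty$. Then

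$$\Psi_\lambda=\lambda\sum_i\tau_i+\sum_i\int_{\text{after }s_i}q_i\,dt_i.$$

The last sum is the $\nu$-weighted probability that the first buzz comes from some player $i$ after time $s_i$. On an input $S\ne\emptyset$, this event occurs whenever $R_i<e^{-\tau_i}$ for all $i\in S$. So the sum is at least $\sum_{S\ne\emptyset}\nu_Se^{-\tau(S)}$, and $\Psi_\lambda\ge\Phi_\lambda$.

(d) By (11), $\nu_{\{i\}}y_i\le\lambda$. So $y$ tends to $\vec0$ as $\lambda\to0$, and is a schedule. Also by (11), $q_i$ equals the current parameter wherever $t_i$ moves.

Fix $\lambda$. The part of the path before parameter $\lambda$ contributes $\lambda\sum_it_i^\lambda$ to $\Psi_\lambda$. The remaining part contributes the weighted probability that the first buzz occurs in it, namely $\sum_{S\ne\emptyset}\nu_Se^{-t^\lambda(S)}$. Thus $\Psi_\lambda=\Phi_\lambda$. ∎

### 6.2 Two matrix inequalities

Call a measure *admissible* if it has full support and either $k\le3$ or its normalization is Rayleigh. Tilts and positive multiples of admissible measures are admissible.

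**Lemma 4.** *Let $\rho$ be admissible, and put $q_{jl}=\sum_{S\ni j,l}\rho_S$. Suppose that $q_{jj}=\lambda$ for all $j$ in a nonempty set $A$, and let $Q=(q_{jl})_{j,l\in A}$. Then:*

*(a) $Q^{-1}\mathbf1\ge0$ entrywise;*

*(b) for $i\notin A$, the vector $v=(q_{ij})_{j\in A}$ satisfies $v^{T}Q^{-1}(\lambda\mathbf1-v)\ge0$.*

*Proof.* Full support makes $Q$ positive definite. Both statements are invariant under scaling $\rho$.

*The case $k\le3$.* Scale so that $\lambda=1$. If $|A|=1$, both statements are immediate.

Suppose that $A=\{j,l\}$, and put $c=q_{jl}<1$. Then $Q^{-1}\mathbf1=\mathbf1/(1+c)$, which gives (a). Put $\sigma=q_{ij}+q_{il}$ and $d=|q_{ij}-q_{il}|$. Diagonalizing $Q$ gives

$$2v^TQ^{-1}(\mathbf1-v)=\frac{\sigma(2-\sigma)}{1+c}-\frac{d^2}{1-c}.$$

We have $d\le1-c$, since $1-c$ is the mass of the sets containing $j$ but not $l$, and also of those containing $l$ but not $j$. We have $d\le\sigma\le2-d$, since the entries of $v$ lie in $[0,1]$. Therefore

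$$\frac{\sigma(2-\sigma)}{1+c}\ge\frac{d(2-d)}{1+c}\ge d\ge\frac{d^2}{1-c},$$

which gives (b).

If $|A|=3$, then (b) is vacuous. By Cramer's rule,

$$\det(Q)\,(Q^{-1}\mathbf1)_1=(1-q_{23})(1+q_{23}-q_{12}-q_{13})=(1-q_{23})(\rho_{\{1\}}+\rho_{\{2,3\}})\ge0.$$

The other coordinates are handled in the same way.

*The Rayleigh case.* Scale so that $|\rho|=1$. The covariance matrix $C=Q-\lambda^2\mathbf1\mathbf1^T$ is positive definite with nonpositive off-diagonal entries. Such a matrix has an entrywise nonnegative inverse. With $M=\lambda^2\mathbf1^TC^{-1}\mathbf1$, we get $Q^{-1}\mathbf1=C^{-1}\mathbf1/(1+M)$, which gives (a).

For (b), put $\theta=q_{ii}$ and $c=\theta\lambda\mathbf1-v$. Negative correlation gives $0\le c\le\theta\lambda\mathbf1$. Let

$$N=\lambda\mathbf1^TC^{-1}c,\qquad r=c^TC^{-1}c.$$

Since $C^{-1}\ge0$, we have $0\le N\le\theta M$ and $r\le\theta N$. Taking a Schur complement in the covariance matrix of the bits in $A\cup\{i\}$ also gives $r\le\theta(1-\theta)$. By the Sherman–Morrison formula,

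$$(1+M)\,v^TQ^{-1}(\lambda\mathbf1-v)=\theta(1-\theta)M+(2\theta-1)N+N^2-r(1+M).$$

- If $N\le1-\theta$, use $r\le\theta N$. The right side is at least $(1-\theta-N)(\theta M-N)\ge0$.
- If $N\ge1-\theta$, use $r(1+M)\le\theta N+\theta(1-\theta)M$. The right side is at least $N(N-1+\theta)\ge0$. ∎

### 6.3 Verifying the concavity condition

**Lemma 5.** *Let $\nu$ be admissible, and fix a player $i$. For $a,b,\lambda>0$, consider (8) for the measure $a\nu^{i,0}+b\nu^{i,1}$. Let $q_i^\lambda$ be the value of $q_i(e^{-t^\lambda})$ for this measure. Then $t^\lambda$ is continuous and nonincreasing in $\lambda$, and $q_i^\lambda$ is nonincreasing in $b$.*

*Proof.* The objective in (8) is smooth in $t$ and the parameters. Its minimizers are locally bounded. The singleton terms make it strongly convex on bounded sets, locally uniformly in the parameters. Hence the minimizer is locally Lipschitz, and it suffices to check signs of derivatives at points where it is differentiable.

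At such a point let $A=\{j:t_j>0\}$. For $j\notin A$, the nonnegative function $t_j$ is at a minimum, so its derivative is zero. For $j\in A$, the equality in (11) holds in a neighborhood. The case $A=\emptyset$ is immediate. Otherwise, apply Lemma 4 to $\rho=(a\nu^{i,0}+b\nu^{i,1})[e^{-t}]$.

Differentiating (11) in $\lambda$ gives $\partial_\lambda t_A=-Q^{-1}\mathbf1\le0$.

Now vary $b$. If $i\in A$, then $q_i^\lambda=\lambda$ nearby. If $i\notin A$, differentiating (11) gives $b\,Q\,\partial_bt_A=\lambda\mathbf1-v$. Consequently,

$$b\,\partial_bq_i^\lambda=-b\,v^T\partial_bt_A=-v^TQ^{-1}(\lambda\mathbf1-v)\le0.\qquad∎$$

*Proof of Theorem 2.* First assume that $\mu$ is admissible. By Lemmas 5 and 3(d), the stated schedule conceals $U(\mu)$. We apply Lemma 1 to $V(z)=U(\mu[z])$.

Condition 1 is clear. By Lemma 3(a) and (b), $V(z)/z_i=U(\mu[z]/z_i)$ tends to $h_i^\mu(z)$ as $z_i\to\infty$. This is Condition 3.

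For Condition 2, let $\nu$ be a tilt of $\mu$, and put $F(a,b)=U(a\nu^{i,0}+b\nu^{i,1})$. The minimizer in (8) is unique, so the envelope theorem gives $\partial_a\Phi_\lambda=q_i^\lambda/a$. Since $0\le q_i^\lambda\le\lambda$, and the integrand of (10) vanishes for large $\lambda$, we may differentiate under the integral:

$$\partial_aF(a,b)=\kappa(a)-\int_0^\infty\Big(\frac{q_i^\lambda}a-|\nu^{i,0}|\,1_{\lambda>1}\Big)\frac{d\lambda}\lambda.$$

Here $\kappa(a)$ does not depend on $b$. By Lemma 5, $\partial_aF$ is nondecreasing in $b$. By homogeneity of $U$, it depends only on $a/b$. It is therefore nonincreasing in $a$.

Thus $V$ is separately concave on the open orthant, and on its closure by continuity. Lemma 1 proves the theorem for admissible $\mu$.

All three quantities in the theorem are continuous. It remains to approximate a Rayleigh distribution by Rayleigh distributions of full support. Obtain $X'$ from $X$ by flipping each bit independently with probability $\eta\in(0,1/2)$.

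Reweight the joint law of $(X,X')$ by $\prod_jz_j^{1-X'_j}$. The law of $X$ becomes a normalized tilt of $\mu$. Given $X$, the bits $X'_j$ remain independent, and $\mathbb E[X'_j\mid X]$ is an increasing affine function of $X_j$. Hence $\operatorname{Cov}(X'_j,X'_l)$ is a positive multiple of $\operatorname{Cov}(X_j,X_l)\le0$. So $X'$ is Rayleigh, and we let $\eta\to0$. ∎

## 7 Proof of Theorem 3

By homogeneity we may use unnormalized measures. In each case we construct a protocol whose concealed information exceeds the supremum over all schedules.

### 7.1 Internal information cost

Let $k\ge3$, let $\epsilon>0$ be small, and put

$$\nu=\delta_{\{1,2\}}+\delta_{\{3\}}+\epsilon\sigma,\qquad\sigma=\delta_{\{1,3\}}+\delta_{\{2,3\}}+2\delta_{\{1,2,3\}}.$$

Write $L=\epsilon\ln(1/\epsilon)$. Constants in $O(\cdot)$ depend only on $k$.

**Claim 1.** *Let $D\in\{\{1,2\},\{3\}\}$, $0\le m\le1$ and $0\le\tau\le\sigma$. Then*

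$$G^{\rm int}(m\delta_D+\epsilon\tau)\le L\sum_S\tau_S\,(k-|S\triangle D|)+O(\epsilon).$$

*If $m\ge1/2$, equality holds up to $O(\epsilon)$.*

*Proof.* For $\tau'\le\tau$ of total mass $r\le4$,

$$G^{\rm ext}(m\delta_D+\epsilon\tau')=m\ln\Big(1+\frac{\epsilon r}m\Big)+\epsilon r\ln\Big(1+\frac m{\epsilon r}\Big)+\epsilon\,G^{\rm ext}(\tau'),$$

with the limiting interpretation if $mr=0$. The first and third terms are $O(\epsilon)$. The second is at most $Lr+O(\epsilon)$, with equality up to $O(\epsilon)$ when $m\ge1/2$.

Apply this to the $k$ restrictions $\{x_j=b\}$ that contain $D$. An input $S$ belongs to exactly $k-|S\triangle D|$ of them. The other restrictions contribute $O(\epsilon)$. ∎

Fix any schedule. Put $D_1=D_2=\{1,2\}$ and $D_3=\{3\}$. Claim 1 applies to $h_i^\nu(y)$ with $D=D_i$ for $i\le3$, and $h_i^\nu=0$ for $i>3$. Let $J(S)$ be the first player to buzz on input $S$. By (3),

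$$\mathrm{CI}_\nu(\pi_y)\le L\Big(4k-\mathbb E\sum_S\sigma_S\,|S\triangle D_{J(S)}|\Big)+O(\epsilon).$$

Use the same variables $R_1,R_2,R_3$ for all inputs. For $j=1,2$, let $I_j$ indicate that player 3's buzzing time precedes player $j$'s. The sum inside the expectation equals

$$(2-I_1)+(2-I_2)+2(1+I_1I_2)=6-|I_1-I_2|\ge5.$$

So every schedule conceals at most $(4k-5)L+O(\epsilon)$.

Now consider the following protocol. Player 1 sends $B=0$ if $x_1=0$, and a fair random bit $B$ otherwise. The players then announce their inputs until a zero appears. They use the order $2,3,1,4,\dots,k$ if $B=0$, and the order $3,2,1,4,\dots,k$ if $B=1$. The leaves of positive mass carry the measures

$$\delta_{\{1,2\}}+\tfrac\epsilon2\delta_{\{2,3\}}+2\epsilon\delta_{\{1,2,3\}},\qquad\tfrac12\delta_{\{3\}}+\epsilon\delta_{\{1,3\}},\qquad\tfrac12\delta_{\{3\}}+\tfrac\epsilon2\delta_{\{2,3\}}.$$

The weighted distances in Claim 1 sum to $1+2+1+\frac12=\frac92$. This protocol therefore conceals $(4k-\frac92)L+O(\epsilon)$. For small $\epsilon$ this proves (a). ∎

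### 7.2 External information cost

Let $k\ge4$. For $0\le u\le1$, put

$$\nu_u=\delta_{\{1\}}+\delta_{\{2\}}+u\,\delta_{\{3,4\}}+\delta_{\{1,2,3\}}.$$

Let $\bar\nu_u$ be its projection to the first three players, and let $g(u)=U(\bar\nu_u)$.

In (8) for $\nu_u$, replacing $(t_3,t_4)$ by $(t_3+t_4,0)$ cannot increase the objective, and we may take $t_j=0$ for $j>4$. Hence $U(\nu_u)=g(u)$. By Lemma 3(c), every schedule conceals at most $g(u)$ on $\nu_u$.

By Theorem 2, $g(u)$ is the optimal three-party concealed information for $\bar\nu_u$. For $u>0$, this measure is covered by Theorem 1, with $w=(1,1,u)$, $c_1=1$, $c_3=1/u$ and $c_0=c_2=0$. The corresponding function $h$ is

$$h(\alpha,\beta)=\psi(\alpha\beta/u),\qquad\psi(r)=(1+r)\ln(1+r)-r\ln r.$$

So (9) gives

$$g(u)=2\int_u^1\psi(s)\,ds+3u\int_0^1\psi(uv^2)\,dv.$$

Differentiating twice,

$$g''(u)=-2\psi'(u)+3\int_0^1\big(2v^2\psi'(uv^2)+uv^4\psi''(uv^2)\big)\,dv.$$

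Integration by parts gives

$$\int_0^12v^2\psi'(uv^2)\,dv=\tfrac23\psi'(u)-\tfrac43u\int_0^1v^4\psi''(uv^2)\,dv.$$

Since $\psi''(r)=-1/(r(1+r))$, we obtain

$$g''(u)=-u\int_0^1v^4\psi''(uv^2)\,dv=\int_0^1\frac{v^2}{1+uv^2}\,dv\ge\frac16.$$

As $g$ is continuous on $[0,1]$,

$$\frac{g(0)+g(1)}2\ge g(1/2)+\frac1{48}.$$

Start from $\nu_{1/2}$. Player 4 sends $B=1$ if $x_4=0$, and a fair random bit $B$ otherwise. This splits the measure into $\frac12\nu_0$ and $\frac12\nu_1$. Players 1, 2 and 3 then run a nearly optimal three-party protocol for $\bar\nu_B$. If their AND is $1$, which never happens on the support, the remaining players announce their bits.

The concealed information of this protocol can be made arbitrarily close to $(g(0)+g(1))/2$. Since $|\nu_{1/2}|=7/2$, the normalization $\mu$ of $\nu_{1/2}$ satisfies

$$\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})\le\mathrm{BZ}^{\rm ext}_\mu-\frac1{168}.\qquad∎$$

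Theorem 3 does not identify the optimal protocols in the cases where buzzers fail. The following remains open.

**Problem.** Determine $\mathrm{IC}_\mu(\mathrm{AND})$ for all distributions when $k\ge3$, and $\mathrm{IC}^{\rm ext}_\mu(\mathrm{AND})$ for all distributions when $k\ge4$.
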